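# Which long tight cycles have codegree Turán density 1/3?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every $k$-uniform tight cycle whose length is not divisible by $k$ has codegree Turán density at least $1/4$. We also determine exactly which long tight cycles have density $1/3$. Ma and Rong asked whether the density is $1/3$ in all the cases they left open. We show that it is strictly smaller in every one of them.

## 1. Introduction

The *codegree Turán density* $\gamma(F)$ of a $k$-graph $F$ is the limit of $\max\delta_{k-1}(H)/n$ over $F$-free $n$-vertex $k$-graphs $H$, where $\delta_{k-1}$ is the minimum codegree [MZ]. Let $C_\ell^k$ be the tight cycle of length $\ell>k\ge3$. Throughout,
$$g=\gcd(k,\ell),\qquad q=k/g .$$

**Known results.**

- If $q=1$, then $\gamma(C^k_\ell)=0$, by Erdős [E].
- Han, Lo and Sanhueza-Matamala [HLS] proved $\gamma(C^k_\ell)\ge1/p$, where $p$ is the least prime factor of $q$. They also proved $\gamma(C^k_\ell)=1/2$ for even $q$ and large $\ell$.
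- Piga, Sanhueza-Matamala and Schacht [PSS] proved $\gamma(C^3_\ell)=1/3$ for large $\ell$ with $3\nmid\ell$.
- Ma and Rong [MR], and independently Balogh, Luo and Sankar [BLS], proved $\gamma(C^k_\ell)\le1/3$ for odd $q$ and large $\ell$, with equality in infinitely many cases.
- Ma and Rong proved $\gamma(C^k_\ell)\ge\max(1/p,1/t)$ for $q>1$, where $t$ is the least odd integer with $t\ge\max(3,g)$.

For long cycles this leaves the cases
$$q>1,\qquad \gcd(q,6)=1,\qquad g\ge4. \tag{$*$}$$
The first is $k=20$, $g=4$. Under $(*)$ the lower bound above is at most $1/5$ and can be arbitrarily small. Ma and Rong [MR, Question 6.1] asked whether the density is nevertheless always $1/3$.

**New results.** The first is a lower bound independent of $k$ and $\ell$.

**Theorem 1.** If $k\nmid\ell$, then $\gamma(C^k_\ell)\ge1/4$.

In particular, the bound $1/p$ of [HLS] is never tight when $p\ge5$. The second result answers the question of Ma and Rong negatively in every open case.

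**Theorem 2.** If $(*)$ holds and $\ell\ge3k^24^k$, then $\gamma(C^k_\ell)<1/3$.

**Corollary 3.** Let $\ell\ge 3k^24^k$ and $k\nmid \ell$. Then
$$
\begin{array}{ll}
\gamma(C^k_\ell)=1/2&\text{if $q$ is even},\\
\gamma(C^k_\ell)=1/3&\text{if $q$ is odd, and $3\mid q$ or $g\le3$},\\
1/4\le\gamma(C^k_\ell)<1/3&\text{otherwise.}
\end{array}
$$
If $g>1$, the same holds for $C_\ell^{k-}$, the tight cycle minus one edge.

The last sentence uses [MR, Theorem 1.6] and the remark ending Section 2.

I do not determine the exact value under $(*)$; I conjecture that it is $1/4$. The proof of Theorem 2 uses compactness and gives no explicit gap below $1/3$.

## 2. Proof of Theorem 1

We use the edge-type framework of [MR], with four parts indexed by the corners of a square. By [HLS] we may assume that $q\ge5$ is odd. Let $T_0\subset\{0,\dots,q\}^2$ consist of

- the point $(1,0)$;
- the points $(i,1)$ with $i\ge3$ odd;
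- the points $(i,j)$ with $i\in\{0,2\}$ and $j\ge2$ even;
- the points $(i,j)$ with $i\ge4$ even and $j\ge3$ odd.

For $q=5$, with the origin at the bottom left, $T_0$ is:

```
. . . . o .
o . o . . .
. . . . o .
o . o . . .
. . . o . o
. o . . . .
```

Call two lattice points *adjacent* if their $\ell_\infty$-distance is $1$. Comparing consecutive rows shows that:

1. every unit square has a corner in $T_0$;
2. the only adjacent pair in $T_0$ is $(3,1),(2,2)$;
3. $T_0$ contains no corner of $[0,q]^2$.

Let $\|i\|$ be the distance from $i$ to $2q\mathbb Z$, and put $T=\{(i,j)\in\mathbb Z^2:(\|i\|,\|j\|)\in T_0\}$. Every unit square has a corner in $T$. Each adjacency component of $T$ is either a single point outside $q\mathbb Z^2$, or a reflected copy of the pair $(3,1),(2,2)$. On such a pair, one of the forms $\pm i\pm j$ is constant and congruent to $4$ modulo $q$. So on every component, some integer linear form takes a constant value not divisible by $q$.

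Split $n$ vertices into four nearly equal parts, and give their vertices the four vectors $\phi(u)\in\{0,1\}^2$. Let a $k$-set $e$ be an edge if $\sum_{u\in e}\phi(u)\in T$. Every $(k-1)$-set extends by all remaining vertices of some part, so the minimum codegree is at least $\lfloor n/4\rfloor-k$.

Consecutive edges of a tight cycle have equal or adjacent sums. Given a copy of $C^k_\ell$, we therefore get integer vertex weights $w$ for which all its edges have the same weight $v$, with $q\nmid v$. Summing over the edges gives $\ell v=k\sum_u w(u)$. Hence $q\mid v$, a contradiction. ∎

If $g>1$, this hypergraph is also $C^{k-}_\ell$-free. Sum only over the edges starting in one residue class modulo $g$ that avoids the missing edge. This gives $(\ell/g)v=q\sum_u w(u)$, and again $q\mid v$.

## 3. Labels and a limit object

The rest of the paper proves Theorem 2. Assume its hypotheses, so $q\ge5$ and $k\ge4q$. Suppose that $\gamma(C^k_\ell)\ge1/3$.

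We first split every edge consistently into two sides. If a positive proportion of link graphs are "junctions", we recover a global vertex partition and reach a contradiction (Sections 4–6), apart from one degenerate case. What remains is forced to be a parity construction, which is also impossible (Section 7).

The first lemma uses Sankar's idea of permuting an edge along tight walks [S], and the vertex exchanges of [MR].

**Lemma 3.1.** Let $H$ be an $n$-vertex $k$-graph with $\delta_{k-1}(H)>n/4$ that admits no homomorphism from $C^k_\ell$. Then each edge can be split into an unordered pair of *sides* such that:

- neither side has size divisible by $q$ (in particular, neither is empty);
- if $e$ and $e-u+v$ are edges, then their splits correspond under replacing $u$ by $v$.

*Proof.* Join two ordered edges if they differ in one coordinate. Every ball of radius $k$ in this graph has more than $(n/4)^k$ elements. So each component has diameter less than $(2k+1)4^k$.

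Concatenating the tuples along a path gives a tight walk. Let $r$ be the residue of $\ell$ modulo $k$. If $(v_1,\dots,v_k)$ were connected to $(v_{k-r+1},\dots,v_k,v_1,\dots,v_{k-r})$, we would obtain a closed tight walk of length at most $\ell$ and congruent to $\ell$ modulo $k$. Repeating an edge would pad it to length $\ell$. So no ordered edge is connected to this shift of itself.

Call $u,v\in e$ equivalent if swapping them in an ordering of $e$ preserves its component. This is an equivalence relation, and it is preserved under replacing one vertex of the edge. If $z$ extends both $e-u$ and $e-v$, then the path $(u,v),(z,v),(z,u),(v,u)$ shows that $u,v$ are equivalent. Hence there are at most three classes.

Suppose all class sizes are divisible by $q$. Order $e$ so that positions congruent modulo $g$ hold equivalent vertices. The shift by $r$ then preserves the classes, and hence the component, which is impossible.

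If there are two classes, take them as the sides. If there are three, some class has a size that is not divisible by $q$ and differs from the other two sizes, because $\gcd(q,6)=1$. Take the smallest such class and its complement. ∎

By the usual supersaturation argument [MZ], there are $k$-graphs $H_n$ with $\delta_{k-1}(H_n)\ge(1/3-o(1))n$ admitting no homomorphism from $C_\ell^k$. Indeed, by [E], each homomorphic image of $C^k_\ell$ has density $o(1)$ in a large $C_\ell^k$-free hypergraph, so a random $n$-vertex subset works.

Apply Lemma 3.1 and take an ultraproduct of the $H_n$ with its Loeb measures [ES]. We get a $k$-graph on a set $V$, and permutation-invariant probability measures $\mu$ on the powers $V^m$ satisfying Fubini's theorem. The edges and their splits are measurable, and the conclusions of Lemma 3.1 hold.

A *face* is a $(k-1)$-tuple of distinct vertices. Every face $S$ has a neighbourhood $N(S)$ with
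$$\mu(N(S))\ge1/3 .$$
The *label* of an ordered edge is its split, viewed as a partition of the positions. All edges $Sv$ have the same label, which we call the label of $S$. We write $*$ for the missing position. Two faces that differ in one entry and have a common neighbour have the same label.

**Conventions.** "Positive" means of positive measure. Equalities and inclusions of positive subsets of $V$ are modulo null sets. Tuples with repeated entries are ignored. Every set we use is defined by Boolean operations and by measuring sections, so is measurable. We use two consequences of Fubini's theorem.

- **(F1)** For almost every tuple in a measurable set, each entry has a positive set of replacements that keep the tuple in the set.
- **(F2)** An almost sure statement about resampling one entry can be applied to the entries in turn. In particular, a positive subset of a product that is almost surely closed under resampling each coordinate is almost all of the product.

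## 4. Links and junctions

Let $R$ be a $(k-2)$-tuple. The *colour* of $v$ at $R$ is the label of the face $Rv$. It is *split* if $v$ and $*$ are on different sides, and *plain* otherwise.

In the link graph of $R$, the neighbours of a vertex of plain colour have that same colour. Split colours come in opposite pairs, and neighbours have the opposite colour. So every nonempty colour class has measure at least $1/3$. In particular:

- **(P)** If $R$ has a plain class of measure greater than $1/3$, then it has no split colour.

If $R$ has a split colour, there are two possibilities. Either $R$ has just two opposite classes, and we call it *bipartite*. Or it has opposite classes $X,Y$ and a plain class $Z$, and we call it a *junction* with *frame* $(X,Y,Z)$. In a junction all three classes have measure $1/3$, so
$$N(Rx)=Y,\qquad N(Ry)=X,\qquad N(Rz)=Z\qquad(x\in X,\ y\in Y,\ z\in Z).$$

Each entry of a junction is on the *$X$-side* or the *$Y$-side*, according to the edges $Rxy$. It is *inner* if it is on the side of $z,z'$ in the edges $Rzz'$, and *outer* otherwise.

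An entry is *exceptional* if the inner entries are exactly the other entries on its side. An exceptional entry is outer, and there is at most one, since $k\ge5$. A *corner* is a junction with an exceptional entry and no entries on the other side. Thus a corner has exactly one outer entry, and its edges $Rxy$ have a side of size one. These notions depend only on the three colours.

**Arrow notation.** Fix a $(k-3)$-tuple $Q$ and a label $\kappa$ of tuples $Quvw$ in which $u,v$ are together and $w$ is apart. Call $uv$ *blue* if $(Q,u,v,*)$ has label $\kappa$. Write $w\to u$ if $(Q,u,*,w)$ has label $\kappa$. Put
$$B_u=\{v:uv\text{ is blue}\},\qquad I_u=\{w:w\to u\},\qquad O_u=\{v:u\to v\}.$$
At $Qu$, the sets $B_u,I_u$ are opposite split classes or are both empty, and $O_u$ is a plain class or is empty. Being blue is symmetric and $\to$ is antisymmetric. Hence:

- **(A)** There is no positive set $J$ with $u\to v$ for almost all $(u,v)\in J^2$.

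**Lemma 4.1.** Let $Qt$ be a junction with $t$ outer and on the $X$-side. For almost every $z\in Z$, the split class at $Qz$ that contains $N(Qzt)=Z$ meets $Y$ in a null set.

*Proof.* Take $\kappa$ to be the label of the edges $Qzz't$. The class in question is $B_z$, and almost all pairs in $Z$ are blue.

Suppose $B_y\cap Z$ is positive for a positive set of $y\in Y$. At $Qy$, the set $X=N(Qyt)$ lies in a plain class. So $Qy$ is a junction with $B_y\cup I_y=Y\cup Z$, and $w\to u$ for almost all $w\in I_y$, $u\in B_y$. Since pairs in $Z$ are blue, $I_y\cap Z$ is null. Thus $I_y=Y$, contrary to (A). ∎

A *copy* of an entry of a junction is a replacement that preserves the colours and the frame. An entry on the $X$-side is *free* if almost every vertex of $X$ is a copy of it, and similarly for the $Y$-side.

**Lemma 4.2.** Fix $Q$ and a positive set $J$ of vertices $t$ such that the tuples $Qt$ are junctions with the same colours. Let their frames be $(X_t,Y_t,Z_t)$, with $t$ on the $X$-side, and let $\kappa$ be the label of the edges $Qtxy$. There is a positive $J'\subseteq J$ satisfying one of the following.

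**(a)** The members of $J'$ are inner, are copies of one another, and lie in their common class $Z_t$.

**(b)** For almost every $t\in J'$ we have $J'\subseteq X_t$. Moreover, either $t$ is free, or $t$ is exceptional and $y\to v$ for almost all $y\in Y_t$, $v\in X_t\cup Z_t$.

*Proof.* We have $y\to x$ for almost all $y\in Y_t$, $x\in X_t$. By antisymmetry, $Z_t=Z_{t'}$ therefore implies that the two frames are equal.

Suppose a positive set of $t$ share the same $Z_t$. Choose a positive subset $J'$ inside one class of their common frame. By (A), this class is not $Y$. If it is $Z$, the label of $Qtt'$ is symmetric in $t,t'$, so (a) holds. Otherwise $J'\subseteq X_t$.

Now suppose no positive set shares the same $Z_t$. If $t\in Z_{t'}$, then $Z_{t'}=N(Qtt')$ is one of the three classes at $Qt$. So the pairs with $t\in Z_{t'}$ form a null set. So do the pairs with $t\in Y_{t'}$, since $t\to t'$ implies $t'\in Z_t$. Thus $J'=J$ satisfies $J'\subseteq X_t$ for almost every $t$.

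It remains to prove the second sentence of (b). Take typical $t\in J'$, $x\in X_t$ and $z\in Z_t$. As $t\notin N(Qxz)$, (F1) shows that $N(Qxz)$ misses a positive subset of $J'\subseteq X_t$. So it meets $Y_t=N(Qxt)$ or $Z_t=N(Qtz)$. Hence
$$xz\text{ is blue, or $z$ has the same colour at $Qx$ as at $Qt$.}\tag{1}$$
Also $t\in B_x$ and $I_x\supseteq Y_t$.

Suppose $t$ is not exceptional. We claim that $B_z=\emptyset$.

- If $t$ is inner, its class at $Qz$ is plain. It contains $Z_t$ and, by (F1), a positive subset of $J'$. So (P) applies.
- If $t$ is outer, its colour at $Qz$ is split, and $tz$ is not blue. So $B_z\ne\emptyset$ would force $t\to z$, which says that $t$ is exceptional.

By (1), almost every $x\in X_t$ is now a copy of $t$.

Suppose $t$ is exceptional. Then $t\to z$, and Lemma 4.1 gives $Z_t\subseteq B_z\subseteq X_t\cup Z_t$. If $B_z=Z_t$ for a positive set of $z$, then (1) gives $x\to z$ for such $z$. So $Qx$ is a junction with $O_x=N(Qxz)\subseteq B_z=Z_t$, and $t$ is free. Otherwise $\mu(B_z)>1/3$ for almost every $z$. Then $Qz$ is bipartite and $Y_t\subseteq I_z$, as required. ∎

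Exceptional entries need not be free, so we will sometimes hold one fixed. Call $t$ a *root for $X$* if only a null set of $(k-2)$-tuples $P$ have the following property: for almost every $x\in X$, the tuple $Ptx$ is an edge with $t,x$ on different sides.

**Lemma 4.3.** In almost every junction with an exceptional entry $t$ on the $X$-side, $t$ is a root for $X$.

*Proof.* Otherwise apply Lemma 4.2 to a positive set of counterexamples with a common $Q$. Case (b) holds, because $t$ is outer. By Fubini, a single $P$ has the stated property for a positive set of $t\in J'$. Since $J'\subseteq X_t$, almost all pairs in that set have opposite colours at $P$. This is impossible. ∎

## 5. Types

Fix a finite partition of $V$ into positive parts, one of which is called $X$. We may also fix a root for $X$. In that case all tuples in this section contain the root, and measures refer to the other entries.

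The *type* $x$ of a tuple counts its non-root entries in each part. Write $\bar x$ for the counts with the root included in $X$, so $\bar x=x$ if there is no root. Let $e_i$ be the unit vectors. A type of $k$-tuples is *full* if almost all its tuples are edges, and *null* if almost none are.

- **(T1)** A full type has an almost surely constant label, in which each part lies on one side. If $X$ occurs, the root is on its side.
- **(T2)** Suppose $x$ is full and $x+e_l-e_i$ is not null. Almost every edge of the latter type inherits the label of $x$, with part $l$ on the side of part $i$. In particular, if $x_l\ge1$, then parts $i,l$ are on the same side in $x$.

Here (T1) follows from (F2), symmetry and the definition of a root. For (T2), note that deleting any entry in part $l$ from a typical edge gives a face of a typical edge of type $x$. If $x_l\ge1$, compare two such deletions.

For the rest of this section there are three parts $V_1,V_2,V_3$, each of measure $1/3$, and $\{i,j,l\}=\{1,2,3\}$. Put $m_l=2e_l-e_i-e_j$. The codegree condition for faces of type $x+e_l-e_i-e_j$ gives:

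- **(T3)** If $x_i,x_j\ge1$ and both $x+e_l-e_i$ and $x+e_l-e_j$ are null, then $x+m_l$ is full.

**Lemma 5.1.** Let $x$ be full, with $x_i\ge3$, $x_j\ge1$, and $V_i,V_j$ on different sides. If $x+e_l-e_j$ is null and $x'=x+e_l-e_i$ is not, then $x'$ is full.

*Proof.* For a typical $R$ of type $x-e_i-e_j$, the parts $V_i,V_j$ lie in opposite split classes. For almost every $z\in V_l$, the set $N(Rz)\cap V_i$ is null.

If $R$ is a junction, then $N(Rz)=V_l$. Suppose $R$ is bipartite. A typical $z$ in the class of $V_j$ would have its neighbourhood inside $V_l$, forcing almost all of $V_l$ into the class of $V_i$. So $V_l$ lies in the class of $V_i$, and $N(Rz)=V_j$.

Thus almost every face of type $x'-e_j$ is either *good*, with neighbourhood $V_j$, or *bad*, with neighbourhood $V_l$. The good faces form a positive set. By (F2), it suffices to show that resampling any entry preserves goodness.

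For entries in $V_l$ we have just seen this. If $u\in V_j$ is an entry of a good face $S$, then $u\in N(S-u+u')$ for almost every $u'\in V_j$. So $S-u+u'$ is almost surely good.

For entries in $V_i$, write the face as $Qtt'$ with $t,t'\in V_i$, and let $\kappa$ be the label of good faces. Good pairs $tt'$ are blue. Bad pairs are not: in a bad face, $*$ is on the side of the entries in $V_l$, while in a good face it is apart from them.

Suppose that, for a typical $Q$, a positive set of $t$ have positive sets of both good and bad partners. The bad partners $t'$ almost surely do not have a plain colour at $Qt$, by (P), since their class would also contain $V_l$. Hence $t'\to t$.

So for a positive set of $t'\in V_i$, the class $O_{t'}$ contains $V_l$ and a positive subset of $V_i$. By (P), such a $t'$ is in no blue pair. Almost all its partners are therefore bad, and $V_i\subseteq O_{t'}$. This contradicts (A). ∎

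Call $x$ *proper* if it is full and $x_1,x_2,x_3\ge1$. If $x$ is proper and $x+e_l-e_i$ is not null, then (T1) and (T2) put $V_i,V_l$ on one side and $V_j$ on the other. Hence $x+e_l-e_j$ is null. With (T3) and Lemma 5.1 this gives:

- **(T4)** If $x$ is proper and $x_i,x_j\ge3$, then one of $x+m_l$, $x+e_l-e_i$, $x+e_l-e_j$ is full.

Put $h=\lceil k/2\rceil$. The next lemma explains the conditions in $(*)$.

**Lemma 5.2.** No proper type has $\bar x_1,\bar x_2,\bar x_3\le h$.

*Proof.* Suppose $x$ is such a type. While some $\bar x_l<q$, the other two coordinates of $\bar x$ are at least $k-h-q+1\ge q+1$. Applying (T4) increases $\bar x_l$ and keeps the others in $[q,h]$. So we reach a full type with all $\bar x_i\ge q$.

*Claim.* If $x$ is full, $\bar x_l\ge q$ and $\bar x_i,\bar x_j>q$, then $x+m_l$ is full.

Otherwise, by (T4), we may assume $x+e_l-e_i$ is full. Put $y=x-e_i$, so that $y+e_i$ and $y+e_l$ are full. Both $y_i,y_l$ are at least $q-1$, and one is at least $q$.

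Whenever $y_i,y_l\ge1$, both of these types are proper, with $V_i,V_l$ on one side and $V_j$ on the other. By (T2) and (T3), they remain full after adding $m_j$. So we can add $m_j$ successively $q-1$ times. After $s\le q-1$ steps, at least one of the two types is proper, and it has a side of size $\bar x_j+2s$. As $q$ is odd, one of these sizes is divisible by $q$. This contradiction proves the claim.

By (T1), no full type has all coordinates of $\bar x$ divisible by $q$. Consider the three vectors
$$(k-2q,q,q),\qquad(k-3q,2q,q),\qquad(k-3q,q,2q).$$
Their coordinates are at least $q$, because $g\ge4$. Because $3\nmid q$, one of them, say $\sigma$, has $\sigma_2-\sigma_3\equiv\bar x_2-\bar x_3\pmod 3$. The coordinates of $d=\sigma-\bar x$ then sum to zero and are congruent modulo $3$.

Suppose $d\ne0$, and order the indices so that $d_i\le d_j\le d_l$. Then $d_i<0$, so $\bar x_i>q$.

- If $\bar x_j>q$, use the claim to add $m_l$.
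- Otherwise $\bar x_j=q$ and $d_j\ge0$. Also $\bar x_l>q$, since not all coordinates are divisible by $q$. Use the claim to add $m_j$.

In both cases $\min d$ increases by one, the congruences persist, and all coordinates of $\bar x$ remain at least $q$. Eventually $\bar x=\sigma$, a contradiction. ∎

The last lemma of this section lets us reduce a large coordinate. Call a full type $x$ *$i$-ready* if the other indices can be named $j,l$ so that $x_j\ge2$, the type $x+e_l-e_j$ is null, and either $x_l\ge1$ or $V_i,V_j$ are on different sides.

**Lemma 5.3.** If $x$ is $i$-ready and $x_i\ge3$, then one of $x+m_l$ and $x+e_l-e_i$ is proper and $i$-ready.

*Proof.* If $x+e_l-e_i$ is null, then $x+m_l$ is proper by (T3). It is $i$-ready with $j,l$ interchanged, since $(x+m_l)+e_j-e_l=x+e_l-e_i$.

Otherwise $V_i,V_j$ are on different sides, by assumption or by (T2). Lemma 5.1 shows that $x+e_l-e_i$ is proper. It has $V_l,V_j$ on different sides, so it is $i$-ready by (T2). ∎

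## 6. Excluding junctions

**Proposition 6.1.** Almost every junction is a corner. If the junctions form a positive set, then a positive set of edges have both sides of size at least two.

*Proof.* Fix three colours for which the set of junctions is positive.

### Step 1: fixing a frame

We are in the *rooted case* if there is an exceptional position that is not almost surely free. Name the classes so that it is on the $X$-side, and hold that entry fixed.

By Lemma 4.2, every entry not held fixed almost surely has a positive set of copies. Resampling these entries in turn shows that almost every junction shares its frame with a positive set of junctions.

We may therefore fix a frame $(X,Y,Z)$ such that the set $\mathcal F$ of junctions with these colours and this frame is positive. In the rooted case we also fix a typical exceptional entry $t$, common to all of $\mathcal F$. By Lemma 4.3 it is a root for $X$. We arrange that it is non-free in a positive subset of $\mathcal F$.

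### Step 2: rooted corners

Suppose we are in the rooted case and our junctions are corners. We show that a positive set of edges have both sides of size at least two. Assume instead that almost every edge has a singleton side, called its *apex*.

Take a typical $tW\in\mathcal F$ in which $t$ is not free. The entries of $W$ are inner and on the $X$-side. Almost surely none is free, as otherwise the edges $tWzz'$ would contradict that $t$ is a root. By Lemma 4.2, each $s\in W$ has a positive set $J_s\subseteq Z$ of copies. Take typical $y,y'\in Y$ and put $K=tWyy'$.

By Lemma 4.2(b), the plain class $O_y$ at $Wy$ contains $X\cup Z$. By (A) it is not all of $V$. So $Y$ is another plain class, and $N(K-t)=Y$. In the edges $Wyy'y''$ the three entries in $Y$ are together, so the apex of $K-t$ is some $s^*\in W$.

For $s\in W$, the tuple $t(W-s)y$ has a plain class containing $X\cup J_s$, whose faces have apex $y$. By (P) it has no split colour, and neither does $t(W-s)y'$. Hence $y'$ is not in that class, and
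$$N(K-s)\subseteq(Y\cup Z)\setminus J_s .$$
This set must meet $Y=N(K-t)$. Therefore $K-s^*$ has apex $t$, and $K-s$ has apex $s^*$ for $s\ne s^*$.

Fix $s\ne s^*$. At $R'=K-s-s^*$, the vertex $s^*$ has a split colour and $s$ has a plain colour. So $R'$ is a junction. Two of its classes, $N(K-s)$ and $N(K-s^*)$, lie in $Y\cup Z$. The third, which is the class of $s^*$, is therefore $X$.

Thus $R'xv$ is an edge with apex $x$ for almost all $x\in X$ and $v\in N(K-s)$. This contradicts that $t$ is a root.

It remains to derive a contradiction in every other case.

### Step 3: a full type

Restrict $\mathcal F$ to a product of parts on which it is positive. By Lemma 4.2, non-root entries lying in $X$ or $Y$ are on the corresponding side and are almost surely free. Entries lying in $Z$ are inner. By (F2),
$$\mathcal F=\Pi\times\mathcal W,$$
where $\Pi$ is a product of copies of $X$ and $Y$, and $\mathcal W\subseteq Z^c$ is positive for some $c\ge0$. Let $\tau$ be the type of $\Pi$. From now on we write types as formal sums of parts. We claim that
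$$\text{almost every face of type }\tau+(c+1)Z\text{ has neighbourhood }Z.\tag{2}$$

Some position of $\Pi$ is outer. In the unrooted case this holds because some entry is outer. In the rooted case any entry on the $Y$-side will do, and one exists because the junction is not a corner. Let $A\in\{X,Y\}$ be the part at this position.

Replace that entry by a typical $z\in Z$. By freeness and Lemma 4.1, the new tuple has opposite split classes, one containing $A$ and the other equal to $Z$. Its $c+1$ entries in $Z$ are on the side of the latter class. Let $\mathcal R$ be the set of all tuples in this new product with the same split colours and these properties.

We show that $\mathcal R$ is almost all of the product, which gives (2). This is immediate if $c=0$. For $c\ge1$, it suffices by (F2) to check closure under resampling an entry $s\in Z$.

If $Qs\in\mathcal R$ is bipartite, then $N(Qsv)=Z$ for almost every $v\notin Z$. So for almost every $s'\in Z$ we have $I_{s'}\supseteq V\setminus Z$, and hence $B_{s'}=Z$, as required.

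For junctions in $\mathcal R$, Lemma 4.2 shows that each entry in $Z$ is almost surely free or exceptional. Suppose one is exceptional with positive probability. Another entry in $Z$ is then inner and free. Fixing the remaining entries gives a positive $J\subseteq Z$ such that almost every pair $(s,s')\in J^2$ yields a junction with $s$ outer and $s'$ inner. This is impossible by symmetry. So all these entries are free, and (2) follows.

By (2), the type $D=\tau+(c+2)Z$ is full, while $D+X-Z$ and $D+Y-Z$ are null.

Suppose $c+2\le h$. Let $V_j=Z$, and name $X,Y$ as $V_i,V_l$ so that $\bar D_i\ge\bar D_l$. Then $\bar D_i\ge q$, and $D$ is $i$-ready. Indeed, if $D_l=0$, then $V_i$ and $Z$ are on different sides. This follows from (T1), except in the rooted case with $V_i=Y$, where it holds because the $Y$-side entries are outer.

If $\bar D_i>h$, apply Lemma 5.3 until that coordinate equals $h$. If $\bar D_i\le h$ and $D$ is not proper, apply it once. In every case we get a proper type contradicting Lemma 5.2. Hence
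$$c\ge h-1\ge2q-1 .\tag{3}$$

### Step 4: splitting $Z$

Take a typical $R\in\mathcal F$, an entry $s\in Z$, and a typical $z\in Z$. Put $R'=R-s+z$. By (2), up to null sets, $Z$ is a clique in the link of $R'$ with no edges leaving it.

Suppose this link has a positive set of edges between $X$ and $Y$. These edges, and those inside $Z$, also belong to the link of $R$, so their endpoints keep their colours. Thus $R'$ is a junction with the same colours. It has the same frame, since otherwise some common edges would have their two split colours reversed. So $z$ is a copy of $s$.

Otherwise $X$ and $Y$ are cliques in the link of $R'$. In that case call $z$ a *flip* of $s$.

Suppose $s$ is on the $X$-side and has a positive set of flips. For a typical flip $z$, and typical $x,x'\in X$ and $y,y'\in Y$, we claim:

1. In $R'xx'$, the vertices $x,x'$ are with the remaining $X$-side entries, and $z$ is on the other side with the $Y$-side entries.
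2. In $R'yy'$, the vertices $z,y,y'$ are together.

In the face $(R-s)xy$, the position $*$ is with $x$ and apart from $y$. So edges $(R-s)xyy'$ form a null set. The neighbours of this face in $Z$ are the copies of $s$, which have measure less than $1/3$. Hence there is a positive set of edges $(R-s)xx'y$. Comparing these with $R'xx'$ gives 1.

Similarly, the neighbours of $(R-s)yy'$ in $Z$ are the flips. They have measure less than $1/3$, because the copies are positive. So this face has a positive set of neighbours $y''\in Y$. Almost every face of this form has its two displayed entries together, because $Y$ is a clique in the link of $R'$. Thus $y,y',y''$ are together, which gives 2.

The symmetric statements hold on the $Y$-side. Now compare two entries $s,r\in Z$ of $R$, for a typical $z$.

- *Both are on the $X$-side.* Suppose $z$ is a flip of $s$ and a copy of $r$. Then $r$ is a flip of $s$ in the junction $R-r+z$. Applying 1 to these two junctions gives conflicting sides for $r$ in $(R-s+z)xx'$. So $s$ and $r$ have the same copies. The $Y$-side is symmetric.
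- *They are on different sides.* If $z$ is a copy of both, it has conflicting sides in the edges $(R-s+z)xy$ and $(R-r+z)xy$, which differ in one vertex. If it is a flip of both, then 1 and 2 give the same conflict with $yy'$ in place of $xy$. So the copies of $s$ are the flips of $r$.

Thus $R$ determines a partition $Z=X'\cup Y'$. The copies of an entry in $Z$ form the set $X'$ if it is on the $X$-side, and $Y'$ otherwise. This partition is unchanged when such an entry is replaced by a copy. It does not depend on the coordinates in $\Pi$. By (F2), for some such partition and some $i$, the type
$$p_i=\tau+X+Y+w_i,\qquad\text{where } w_i=iX'+(c-i)Y',$$
is full, with sides $X\cup X'$ and $Y\cup Y'$. Call this label *natural*.

Suppose $X'$ or $Y'$ is null. Then $\tau+X+Y+cZ$ is proper for the three-part partition, with $X,Y$ on different sides. Since $\tau\ne0$, it is ready for the index of $Z$. By (3), its other two coordinates, including the root, are at most $h$. If $c>h$, use Lemma 5.3 to reduce the $Z$-coordinate to $h$. This contradicts Lemma 5.2.

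### Step 5: both $X'$ and $Y'$ are positive

Use the four parts $X,Y,X',Y'$, and put
$$a_i=\tau+2X+w_i,\qquad b_i=\tau+2Y+w_i .$$
By (2), faces of types $\tau+X+w_i$ and $\tau+Y+w_i$ have their neighbourhoods in $X\cup Y$. So if $p_i$ is null, then $a_i,b_i$ are full. If $a_i$ or $b_i$ is null, then $p_i$ is full.

For the index $i$ found in Step 4, the types $p_{i\pm1}$ are null whenever defined, since they arise from flips.

Suppose $p_i$ is full with the natural label, $p_{i+1}$ is null, and $i+2\le c$. We show that $p_{i+2}$ is full with the natural label. Then $p_{i+3}$, if defined, is null by (T2), so the argument can be repeated.

Both $a_{i+1}$ and $b_{i+1}$ are full. A typical face of type $p_i-Y'$ has almost no neighbours in $X'$, and by (T2) almost none in $X$. Since $\mu(Y')<1/3$, the type
$$p_i-Y'+Y=b_{i+1}-X'+X$$
is not null. By (T2), $b_{i+1}$ has the natural label. So $b_{i+2}$ is null, and $p_{i+2}$ is full.

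A typical face of type $p_{i+2}-X'$ has almost no neighbours in $Y'$. The type $p_{i+2}-X'+Y=b_{i+1}-Y'+X$ is also null: by (T2), its first description would put $X',Y$ together, and its second would put them apart. Since $\mu(X')<1/3$, the type
$$p_{i+2}-X'+X=a_{i+1}-Y'+Y$$
is not null. Its first description puts $X$ with $X'$, and its second puts $Y$ with $Y'$. Hence $p_{i+2}$ has the natural label.

By symmetry we can also decrease $i$ by two. By (3), we obtain at least $q$ indices in a progression of difference two. The corresponding sizes of the side $X\cup X'$ include a multiple of $q$. This contradiction proves the proposition. ∎

## 7. Completing the proof of Theorem 2

Call an integer $a$ *clean* if only a null set of junctions have exactly $a$ outer entries, or have edges $Rxy$ with a side of size $a$. By Proposition 6.1, every $a$ with $2\le a\le k-2$ is clean. Moreover, a positive set of edges have clean side sizes $a$ and $k-a$: either there are almost no junctions, or the second sentence of the proposition applies.

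Let $\kappa$ be a label with clean side sizes, and use arrow notation for a typical $Q$. Put
$$P=\{u:B_u\ne\emptyset\},\qquad O=\{u:O_u\ne\emptyset\}.$$
For almost every $u\in P$ the tuple $Qu$ is bipartite, so $P\cap O$ is null. Since $B_u\subseteq P$ and $I_u\subseteq O$, we get
$$B_u=P,\qquad I_u=O\qquad\text{for almost every }u\in P.\tag{4}$$
Thus replacing an entry of such a bipartite tuple by a random vertex of the class on its side preserves its colours and classes.

Call $(U,a)$ a *slice* if almost every $(k-2)$-tuple with exactly $a-1$ entries in $U$ is bipartite with classes $U$ and $V\setminus U$, and the edges through it are split according to $U$. Then $(V\setminus U,k-a)$ is also a slice. By (4) and (F2), a slice exists with $a$ and $k-a$ clean.

*Claim.* If $(U,a)$ is a slice, $a$ is clean, and $a+2\le k-2$, then $(U,a+2)$ is a slice.

Typical faces with $a$ entries in $U$ have their neighbourhoods outside $U$. Hence typical faces with $a+1$ entries in $U$ have their neighbourhoods inside $U$.

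At a typical $(k-2)$-tuple with $a$ entries in $U$, the set $V\setminus U$ lies in a plain class. If the tuple had a split colour, it would be a junction with exactly $a$ outer entries. So it has none. Consequently, in almost every edge with $a+2$ entries in $U$, these entries are on one side.

Suppose a positive set of these edges separate two entries outside $U$. Write such an edge as $Quvw$, where $v\in U$ and $u,w\notin U$, and $u$ is on the side of $v$. For a suitable typical $Q$ and label $\kappa$, a positive set of $u\notin U$ have $B_u\ne\emptyset$.

Fix a typical such $u$. For almost every $w\notin U$, the face $Quw$ has $*$ on the side of its entries in $U$, so $uw$ is not blue. Nor can a positive set of these $w$ have a plain colour at $Qu$: that tuple would be a junction, and its plain class would equal $N(Quw)\subseteq U$. Hence $w\to u$ for almost every $w\notin U$, contrary to (A).

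So these edges are almost surely split according to $U$. A typical $(k-2)$-tuple with $a+1$ entries in $U$ therefore has a split class containing $V\setminus U$. Apply (4) at one of its entries in $U$. There $P\supseteq U$, so the opposite class contains $U$. This proves the claim.

Applying the claim to $U$ and to its complement gives slices $(U,a')$ for all $a'\equiv a\pmod2$ with $2\le a'\le k-2$. One of these values is $q$ or $2q$. So some edge has a side of size divisible by $q$, contrary to Lemma 3.1. This proves Theorem 2. ∎
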